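# $ad$-nilpotent ideals of bounded class and maximal dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every complex simple Lie algebra and every $k$ we determine the maximal dimension of a nilpotent subalgebra of class at most $k$, and the ideals of a Borel subalgebra which attain it. The main step is a uniform bound in terms of the exponents. This extends to all classes the description of Malcev's numbers through maximal abelian ideals, due to Suter and to Cellini and Papi.

## §1 Introduction

This paper computes the largest dimension $M_k$ of a nilpotent subalgebra of class at most $k$ in a simple Lie algebra. The number $M_1$ was found by Malcev [M]. We treat all $k\ge2$, combining the geometry of alcoves with that of nilpotent orbits. We begin by fixing the setting.

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$ and $\mathfrak b=\mathfrak h\oplus\mathfrak n$ a Borel subalgebra. Let $\Delta^+\subset\Delta$ be the positive roots, $\alpha_1,\dots,\alpha_n$ the simple roots, $\theta=\sum m_i\alpha_i$ the highest root and $e_1,\dots,e_n$ the exponents. An ideal of $\mathfrak b$ contained in $\mathfrak n$ is called *$ad$-nilpotent*, and $\mathcal I_k$ denotes the set of such ideals of class at most $k$. The number $M_k$ is attained in $\mathcal I_k$ (Lemma 2.2), and we call the ideals attaining it *extremal*. For $S\subseteq\{1,\dots,n\}$ let $\mathfrak n_S$ be the nilradical of the standard parabolic subalgebra whose Levi factor has simple roots $\alpha_i$, $i\notin S$. Put $m(S)=\sum_{i\in S}m_i$.

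The set $\mathcal I_1$ is well understood. Panyushev [P1], Suter [S], and Cellini and Papi [CP2] showed that its maximal elements correspond to the long simple roots. The last two papers give a uniform formula for their dimensions, and hence recover $M_1$. For $k\geq 2$, the ideals of given class were encoded by alcoves and lattice points in [CP1], [CP2], and counted in [KOP]. Their largest dimension was found in type $A$ by Andrews, Krattenthaler, Orsina and Papi [AKOP, §6], and an analogue for associative matrix algebras is in [SBWZ]. We know of no determination of $M_k$, $k\ge2$, in the other types. Our results are as follows.

First, in every type and for every $k\geq1$,
$$M_k\le|\Delta^+|-b_k,\qquad b_k=\sum_{i=1}^n\Big\lfloor\frac{e_i}{k+1}\Big\rfloor ,$$
and only nilradicals can attain this bound within $\mathcal I_k$ (Theorem 4.3). In type $A$ the right hand side is the number of edges of a Turán graph.

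Next, for $k\geq2$ we find the exact value (Theorem 6.1). The bound is an equality in types $A$, $C$ and $G_2$, and in types $B$ and $D$ for even $k$. In the remaining exceptional types it is an equality apart from seven cases:

| $(\mathfrak g,k)$ | $F_4,2$ | $E_6,2$ | $E_7,2$ | $E_8,2$ | $E_8,3$ | $E_8,4$ | $E_8,7$ |
|---|---|---|---|---|---|---|---|
| $M_k$ | 15 | 25 | 42 | 78 | 92 | 98 | 108 |

For odd $k$ in types $B$ and $D$ we give an explicit formula.

Finally, we find all the extremal ideals. For $k\ge2$ the uniform formula
$$M_k=\max\{\dim\mathfrak n_S\mid m(S)\le k\}$$
holds unless $\mathfrak g$ has type $B_n$, $k$ is odd and $n\ge(7k+3)/2$. In that case it fails. The abelian case is different, since $G_2$, $F_4$ and $E_8$ have no nonzero abelian nilradical. We do not classify the subalgebras of dimension $M_k$ that are not conjugate to ideals; Remark 6.3 shows that some exist.

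Section 2 describes the maximal elements of $\mathcal I_k$ through vertices of alcoves. Section 3 introduces a number, the defect, which measures how far an ideal is from a nilradical. Section 4 proves the uniform bound. Section 5 improves it for certain ideals in the exceptional types. The last section computes $M_k$ type by type and gives an application to finite groups.

**Notational conventions.** We number Dynkin diagrams as in [B]. Roots are linear forms on $V=\mathfrak h_{\mathbb R}$. We write $\beta\le\gamma$ if $\gamma-\beta$ is a nonnegative combination of simple roots. The adjoint group is $G$, the Killing form is $(\ ,\ )$, and $X_\alpha$ is a root vector. For an $ad$-nilpotent ideal $\mathfrak i$, let $\Phi_{\mathfrak i}$ be its set of roots and put $\operatorname{cd}\mathfrak i=|\Delta^+|-\dim\mathfrak i$. The minimal elements of $\Phi_{\mathfrak i}$ are its *generators*. We set $t_+=\max(t,0)$.

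## §2 $ad$-nilpotent ideals and dilated alcoves

Alcoves are the connected components of the complement in $V$ of the hyperplanes $\alpha=j$, with $\alpha\in\Delta$ and $j\in\mathbb Z$. We use the following result of Cellini and Papi; see [CP1] and [CP2, 2.1, §3 and the proof of Proposition 3.8].

**2.1.** *For each $ad$-nilpotent ideal $\mathfrak i$ there is an alcove $A_{\mathfrak i}$ in the dominant chamber such that $\Phi_{\mathfrak i}=\{\alpha\mid\alpha>1\text{ on }A_{\mathfrak i}\}$, and such that $\mathfrak i\in\mathcal I_k$ if and only if $\theta<k+1$ on $A_{\mathfrak i}$.*

The next reduction is the standard one from the abelian case.

**Lemma 2.2.** $M_k=\max\{\dim\mathfrak i\mid\mathfrak i\in\mathcal I_k\}$.

*Proof.* The subalgebras of dimension $M_k$ and class at most $k$ form a closed $G$-stable subset of a Grassmannian. By Borel's fixed point theorem one of them, say $\mathfrak a$, is $\mathfrak b$-stable.

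Suppose $0\ne H\in\mathfrak a\cap\mathfrak h$, and choose $\alpha>0$ with $\alpha(H)\neq0$. Then $X_\alpha\in\mathfrak a$, so $\operatorname{ad}H$ is not nilpotent on $\mathfrak a$, which is absurd. Thus $\mathfrak a\cap\mathfrak h=0$. It follows that no $X_{-\alpha}$ with $\alpha>0$ lies in $\mathfrak a$. Since $\mathfrak a$ is $\mathfrak h$-stable, $\mathfrak a\subseteq\mathfrak n$. ∎

For dominant $x\in V$ define the $ad$-nilpotent ideal
$$\mathfrak i(x)=\bigoplus_{\alpha(x)\ge1}\mathfrak g_\alpha .$$
If $x$ is a coweight, then $\mathfrak i(x)$ is a nilradical. Call $x$ *$k$-admissible* if it is dominant and $\theta(x)<k+1$.

**Lemma 2.3.**

1. *An $ad$-nilpotent ideal belongs to $\mathcal I_k$ if and only if it is contained in $\mathfrak i(x)$ for some $k$-admissible $x$.*
2. *If $\mathfrak i\in\mathcal I_k$, no sum of $k+1$ roots of $\Phi_{\mathfrak i}$ (repetitions allowed) is $\le\theta$.*
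3. *$\mathfrak n_S\in\mathcal I_k$ if and only if $m(S)\le k$.*

*Proof.* If $x$ is $k$-admissible, a sum of $k+1$ roots of $\mathfrak i(x)$ takes a value larger than $\theta(x)$ at $x$. Together with 2.1, this gives (1) and (2).

If $\mathfrak n_S\subseteq\mathfrak i(x)$, then $\theta(x)\ge m(S)$. Moreover $\mathfrak n_S=\mathfrak i(x)$ for the sum $x$ of the fundamental coweights $\omega_i^\vee$, $i\in S$, and for this point $\theta(x)=m(S)$. This gives (3). ∎

Let $\alpha_0$ be the additional node of the extended diagram, and put $m_0=1$. For $k=1$, a description of maximal ideals through gradings is in [P2].

**Proposition 2.4.** *Let $\mathfrak i$ be maximal in $\mathcal I_k$. Then $\mathfrak i=\mathfrak i(p)$ for a dominant vertex $p$ of an alcove. Moreover, for some long root $\alpha_j$ with $0\le j\le n$, the point $m_jp$ is a coweight and*
$$\theta(p)=k+1-\frac1{m_j}.$$

*Proof.* Choose $x\in A_{\mathfrak i}$ so that $y=(k+1)x/\theta(x)$ lies on none of our hyperplanes except $\theta=k+1$. Let $A$ be the alcove on the side $\theta<k+1$ whose closure contains $y$. It lies in the dominant chamber. For $\alpha\in\Phi_{\mathfrak i}$ we have $\alpha(y)>\alpha(x)>1$, so $\alpha>1$ on $A$.

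Let $p$ be the vertex of $A$ opposite to the facet through $y$. Then $p$ is $k$-admissible and $\mathfrak i\subseteq\mathfrak i(p)$, so $\mathfrak i=\mathfrak i(p)$.

The element of the affine Weyl group taking the fundamental alcove to $A$ takes some simple affine root $\alpha_j$, necessarily long, to the function $k+1-\theta$. It takes the opposite vertex $\omega_j^\vee/m_j$ (the origin if $j=0$) to $p$. The value of $\alpha_j$ at that vertex is $1/m_j$, and both claims follow. ∎

In types $A$ and $C$ every long node has $m_j=1$. This gives the following.

**Corollary 2.5.** *In types $A$ and $C$, the maximal elements of $\mathcal I_k$ are the $\mathfrak n_S$ with $S$ maximal subject to $m(S)\le k$.*

## §3 The defect of an ideal

Let $\mathfrak i$ be an $ad$-nilpotent ideal, and let $\mathcal O$ be the nilpotent orbit which meets it in a dense open subset. The *defect* of $\mathfrak i$ is
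$$\nu(\mathfrak i)=\tfrac12\dim\mathcal O-\dim\mathfrak i .$$
For $X\in\mathcal O$, with centralizer $\mathfrak g^X$, we thus have
$$\operatorname{cd}\mathfrak i=\tfrac12(\dim\mathfrak g^X-n)+\nu(\mathfrak i).\tag{3.1}$$

Set $\omega_X(u,v)=(X,[u,v])$. Note that $\mathfrak i^\perp$ is spanned by $\mathfrak b$ and the $X_{-\alpha}$ with $\alpha\in\Delta^+\setminus\Phi_{\mathfrak i}$.

The last assertion of the next proposition is due to Panyushev and Yakimova [PY]. We need the quantitative form.

**Proposition 3.1.** *The largest rank of $\omega_X$ on $\mathfrak i^\perp$, for $X\in\mathfrak i$, is $2\nu(\mathfrak i)$. In particular $\nu(\mathfrak i)\ge0$, with equality if and only if $\mathfrak i$ is a nilradical.*

*Proof.* By semicontinuity it suffices to compute the rank for $X\in\mathcal O\cap\mathfrak i$. For such $X$ we have $\mathfrak i\subseteq T_X\mathcal O=[\mathfrak g,X]$. Hence $K=\{u\in\mathfrak g\mid[u,X]\in\mathfrak i\}$ satisfies
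$$[K,X]=\mathfrak i,\qquad\dim K=\dim\mathfrak g^X+\dim\mathfrak i .$$

The variety $\mathcal O\cap\mathfrak n$ is Lagrangian in $\mathcal O$, so its subvarieties are isotropic [CG, Theorem 3.3.7 and Proposition 1.3.30]. Applied to $\mathcal O\cap\mathfrak i$, this says that $\omega_X(K,K)=0$, that is, $K\subseteq\mathfrak i^\perp$.

The radical of $\omega_X$ on $\mathfrak i^\perp$ is $K\cap\mathfrak i^\perp=K$. So the rank is $\dim\mathfrak i^\perp-\dim K=\dim\mathcal O-2\dim\mathfrak i$.

The rank vanishes for all $X\in\mathfrak i$ exactly when $\mathfrak i^\perp$ is a subalgebra. Since $\mathfrak i^\perp\supseteq\mathfrak b$, this means that $\mathfrak i^\perp$ is parabolic. ∎

**Lemma 3.2.** *Let $\mathfrak g$ be of type $E$.*

1. *If $\gamma$ is a generator of $\mathfrak i$, then $\nu(\mathfrak i)\ge\operatorname{ht}\gamma-1$.*
2. *If the three roots $\alpha_i+\alpha_4+\alpha_j$, with $i<j$ in $\{2,3,5\}$, are generators of $\mathfrak i$, then $\nu(\mathfrak i)\ge3$.*

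*Proof.* (1) Let $D=\{\alpha>0\mid\gamma-\alpha\in\Delta^+\}$. Consider the identity
$$2\operatorname{ht}\gamma=\sum_{\alpha>0}\langle\gamma,\alpha^\vee\rangle .$$
The term $\alpha=\gamma$ contributes $2$. Each term equal to $-1$, coming from a root $\alpha$, cancels the term coming from $\alpha+\gamma$. The remaining nonzero terms come from $D$ and equal $1$. Thus $|D|=2\operatorname{ht}\gamma-2$.

Since $\gamma$ is a generator, $X_{-\alpha}\in\mathfrak i^\perp$ for $\alpha\in D$. The form $\omega_{X_\gamma}$ is nondegenerate on the span of these vectors, and Proposition 3.1 applies.

(2) For $i\in\{2,3,5\}$ put $u_i=X_{-\alpha_i}$ and $v_i=[u_i,X_{-\alpha_4}]$. These six vectors lie in $\mathfrak i^\perp$. The $u_i$ commute, so $[u_i,v_j]=[u_j,v_i]$. This vector is zero if $i=j$, and otherwise spans the root space of $-(\alpha_i+\alpha_4+\alpha_j)$.

We can therefore choose $X\in\mathfrak i$ with $\omega_X(u_i,v_j)=1$ for all $i\ne j$. The matrix $(\omega_X(u_i,v_j))$ has determinant $2$, and $\omega_X(u_i,u_j)=0$. Hence $\omega_X$ has rank $6$ on the span of the six vectors. ∎

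## §4 A uniform bound

Let $P_1,\dots,P_n$ be homogeneous generators of $\mathbb C[\mathfrak g]^G$, with $\deg P_i=e_i+1$. For nilpotent $X$, let $\operatorname{ord}_XP$ be the order of vanishing of $P$ at $X$, and put
$$\sigma(X)=\min_i\frac{\operatorname{ord}_XP_i}{\deg P_i}>0 .$$
Then $\operatorname{ord}_XP\ge\sigma(X)\deg P$ for every homogeneous invariant $P$.

The next lemma is closely related to Yun's description of generic lifts of nilpotent elements [Yu] and to the cyclotomic level of [SYZ]. We prove it directly.

**Lemma 4.1.** *$\sigma(X)$ is the reciprocal of an integer.*

*Proof.* Write $\sigma=\sigma(X)=a/q$ in lowest terms. Choose $i$ attaining the minimum, and $Y\in\mathfrak g$ such that $P_i(X+tY)$ vanishes at $t=0$ to order exactly $\operatorname{ord}_XP_i$. The rule
$$P\longmapsto\lim_{t\to0^+}t^{-\sigma\deg P}P(X+tY)\qquad(P\text{ homogeneous})$$
defines an algebra homomorphism $\mathbb C[\mathfrak g]^G\to\mathbb C$. It is therefore evaluation at some $H\in\mathfrak h$. It does not kill $P_i$, so $H\ne0$.

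We claim that there is an integer $s\ge1$ such that
$$as\equiv-1\pmod q,\qquad\sum_{\alpha\in\Delta}\alpha(H)^s\alpha\ne0 .$$
Suppose not. Fix $s_0\ge1$ with $as_0\equiv-1 \pmod q$, and a primitive $q$-th root of unity $\zeta$. For $c\in\mathbb C$, let $N_c$ be the number of roots with $\alpha(H)=c$, and let $v_c$ be their sum. Then $\sum_{c\neq0}c^{s_0+qj}v_c=0$ for all $j\ge0$. Grouping the terms by the value of $c^q$ and using Vandermonde's determinant, we get
$$\sum_{r=0}^{q-1}\zeta^{rs_0}\,v_{\zeta^rc}=0\qquad\text{for each }c\ne0 .$$
The vectors $v_{\zeta^rc}$ lie in the root lattice, and $s_0$ is prime to $q$. A Galois automorphism of $\mathbb Q(\zeta)$ thus gives $\sum_r\zeta^{-r}v_{\zeta^rc}=0$. Evaluating at $H$, we obtain $c\sum_rN_{\zeta^rc}=0$. So no root is nonzero on $H$. This is absurd, and the claim is proved.

Put $T(Z)=\operatorname{tr}(\operatorname{ad}Z)^{s+1}$. Its gradient $\nabla T:\mathfrak g\to\mathfrak g$ is equivariant and homogeneous of degree $s$. By the claim, $\nabla T(H)$ is a nonzero element of $\mathfrak h$. Choose a homogeneous invariant $Q$ of degree $d>0$ which does not vanish there.

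The invariant $F=Q\circ\nabla T$ has degree $sd$, and $F(H)\neq0$. Hence $F(X+tY)$ vanishes to order exactly $\sigma sd$. On the other hand, $\nabla T$ vanishes at $X$ to order at least $\lceil\sigma(s+1)\rceil-1$. Therefore
$$\sigma s\ge\lceil\sigma(s+1)\rceil-1 .$$
Now $\sigma s=z-1/q$ for an integer $z$, and $\sigma(s+1)=z+(a-1)/q$. If $a\ge2$, the inequality gives $z-1/q\ge z$. So $a=1$. ∎

We also need the following known inequality.

**4.2.** *For every nilpotent $X$,*
$$\sum_{i=1}^n\operatorname{ord}_XP_i\le\tfrac12(\dim\mathfrak g^X+n).$$

Panyushev, Premet and Yakimova [PPY, 0.3 and §2] prove this for the orders of vanishing along a Slodowy slice at $X$, which are at least the $\operatorname{ord}_XP_i$. (For $X$ zero or regular it is a classical equality.) Their hypothesis is that $\mathfrak g^X$ has index $n$. This is Elashvili's conjecture, now proved in all types [Ya], [dG], [CM]. It is the only ingredient of the next theorem whose cited proof distinguishes cases.

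**Theorem 4.3.** *For all $k\ge1$ and $\mathfrak i\in\mathcal I_k$,*
$$\operatorname{cd}\mathfrak i\ge b_k+\nu(\mathfrak i).$$
*In particular $M_k\le|\Delta^+|-b_k$, and an ideal of $\mathcal I_k$ of dimension $|\Delta^+|-b_k$ is a nilradical.*

*Proof.* Take $X\in\mathcal O\cap\mathfrak i$ and a $k$-admissible $x$ with $\mathfrak i\subseteq\mathfrak i(x)$. Let $P$ be one of the $P_i$, regarded as a symmetric $d$-linear form, and let $j=\operatorname{ord}_XP\geq1$. Then $P(X,\dots,X,Y,\dots,Y)\ne0$ for some $Y$, where $Y$ occurs $j$ times.

Expand $X$ and $Y$ in $\mathfrak h$-weight vectors. In a nonzero term the weights add up to zero. At $x$, the $d-j$ weights coming from $X$ are at least $1$, and the other $j$ are at least $-\theta(x)$. Hence
$$d\le j(1+\theta(x))<j(k+2).$$

Thus $\sigma(X)>1/(k+2)$, and Lemma 4.1 improves this to $\sigma(X)\ge1/(k+1)$. It follows that
$$\operatorname{ord}_XP_i\ge\Big\lceil\frac{e_i+1}{k+1}\Big\rceil=\Big\lfloor\frac{e_i}{k+1}\Big\rfloor+1 .$$
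By 4.2 we get $\frac12(\dim\mathfrak g^X-n)\ge b_k$. Now apply (3.1), Proposition 3.1 and Lemma 2.2. ∎

## §5 Ideals not contained in a nilradical

Call $\mathfrak i\in\mathcal I_k$ *exotic* if it is contained in no $\mathfrak n_S$ with $m(S)\le k$. An extremal ideal is either exotic or a nilradical. The following proof uses the standard rounding of a system of intervals by a random shift.

**Proposition 5.1.** *In type $E$, an exotic $\mathfrak i\in\mathcal I_k$ has $\nu(\mathfrak i)\ge3$. Hence $\operatorname{cd}\mathfrak i\ge b_k+3$.*

*Proof.* Assume $\nu(\mathfrak i)\le2$. By Lemma 3.2 (1), every generator has height at most $3$, so it is the sum of the nodes of a path in the Dynkin diagram. The diagram has three legs attached to $\alpha_4$. By Lemma 3.2 (2), there are two legs $L',L''$ such that no generator involves both.

Let $x$ be $k$-admissible with $\mathfrak i\subseteq\mathfrak i(x)$. We attach to each node $\alpha_i$ a half-open interval $J_i\subset\mathbb R$ of length $\alpha_i(x)$. Put $J_4=[0,\alpha_4(x))$. Lay the intervals of $L'$ consecutively to the left of $J_4$, and do the same independently for $L''$. Lay those of the third leg consecutively to the right.

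For a generator $\gamma$, the intervals of the nodes in its support form a half-open interval of length $\gamma(x)\ge1$. For $u\in[0,1)$ let
$$S_u=\{i\mid J_i\cap(u+\mathbb Z)\ne\emptyset\}.$$
Then $S_u$ meets the support of every generator, so $\mathfrak i\subseteq\mathfrak n_{S_u}$. Moreover
$$\int_0^1m(S_u)\,du\le\sum_im_i\alpha_i(x)=\theta(x)<k+1 .$$
Thus $m(S_u)\le k$ for some $u$, and $\mathfrak i$ is not exotic. ∎

Three cases of class two need a finer estimate. We write roots as strings of coefficients.

**Proposition 5.2.** *Let $\mathfrak i\in\mathcal I_2$ be exotic. Then $\operatorname{cd}\mathfrak i$ is at least $10$ in type $F_4$, at least $22$ in type $E_7$, and at least $43$ in type $E_8$.*

*Proof.* For each $i$ with $m_i\le2$ there is a generator $\gamma_i$ not involving $\alpha_i$. By Lemma 2.3 (2), no sum of three roots of $\Phi=\Phi_{\mathfrak i}$ is $\le\theta$.

*Type $F_4$*, $\theta=2342$. We have $0122\ge\gamma_1$ and $1220\ge\gamma_4$, so both roots lie in $\Phi$. Since
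$$2\cdot1110+0122=\theta,\qquad 2\cdot0011+1220\le\theta,$$
neither $1110$ nor $0011$ lies in $\Phi$. Thus $\Phi$ misses the eight positive roots which are $\le1110$ or $\le 0011$.

If $1111\notin\Phi$, then also $0111\notin\Phi$. If $1111\in\Phi$, the relations
$$0120+2\cdot1111=\theta,\qquad 0111+1111+1120=\theta$$
exclude $0120$ and one of $0111$, $1120$. In both cases $\Phi$ misses ten positive roots.

*Type $E_7$*, $\theta=2234321$, $b_2=18$. Suppose $\operatorname{cd}\mathfrak i\le21$. By Theorem 4.3 and Lemma 3.2 (1), the generators have height at most $4$, so their coefficients are $0$ or $1$.

If $\alpha_7$ is a generator, then $\alpha_7+2\gamma_7\le\theta$. So it is not, and hence $\gamma_6$ does not involve $\alpha_7$. If a generator $\gamma$ involves $\alpha_7$, then it involves neither $\alpha_1$ nor $\alpha_2$, and $\gamma+2\gamma_6\le\theta$. If none does, then $\gamma_1+\gamma_2+\gamma_6\le\theta$. Each case is a contradiction.

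*Type $E_8$*, $\theta=23465432$, $b_2=36$. Suppose $\operatorname{cd}\mathfrak i\le42$. As before, the generators have height at most $7$. In a positive root of height at most $7$ the coefficient of $\alpha_4$ is at most $2$. The other coefficients are at most $1$, except in
$$\lambda=11221000\qquad\text{and}\qquad\mu=01122100 .$$
Since $\gamma_1\ne\lambda$, we have $2\gamma_1+\gamma_8\le\theta$ unless $\gamma_1=\gamma_8=\mu$. So $\mu$ is a generator.

Any other generator $\gamma$ would satisfy $2\mu+\gamma\le\theta$, so $\mu$ is the only one. But there are $50$ positive roots of height at most $7$, and only $\mu$ lies in $\Phi$. This gives $\operatorname{cd}\mathfrak i\ge49$, a contradiction. ∎

## §6 Dimension formulas for $M_k$

We now put the previous results together. In types $B_n$ and $D_n$, set $\varepsilon=1$ and $\varepsilon=0$ respectively. For $k=2l-1\ge3$ define
$$c'=\sum_{t\ge1}\Big(n-lt-1+\Big\lfloor\frac{t+\varepsilon}2\Big\rfloor\Big)_+,\qquad c''=\sum_{t\ge1}(n-lt+\varepsilon)_+ .$$

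**Theorem 6.1.** *Let $k\ge2$.*

1. *In types $B_n$ and $D_n$ with $k$ odd, $M_k=|\Delta^+|-\min(c',c'')$.*
2. *In the seven cases tabulated in §1, $M_k$ has the value given there.*
3. *In all other cases, $M_k=|\Delta^+|-b_k$.*
4. *Every extremal ideal is a nilradical, unless $\mathfrak g$ has type $B_n$, $k$ is odd and $n\ge3k+2$.*
5. *In that case, the extremal ideals which are not nilradicals are the $\mathfrak i(x)$ obtained as follows. In the standard coordinates $x$ is dominant, with $f_j$ coordinates equal to $j-\frac12$ for $1\le j\le l$ and no others, and the numbers $f_1+1,f_2,\dots,f_l$ differ pairwise by at most $1$. Some nilradical is also extremal if and only if $n<(7k+3)/2$.*

The proof goes type by type. Whenever we find a nilradical in $\mathcal I_k$ with $\operatorname{cd}=b_k$, statements (3) and (4) follow from Theorem 4.3.

### Types $A_n$ and $C_n$; types $B_n$ and $D_n$ with $k$ even

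The number of positive roots of height $j$ equals the number of exponents $\ge j$ [K]. So $b_k$ counts the positive roots whose height is divisible by $k+1$. It suffices to find $\tau\in V$ with
$$|\alpha(\tau)|\le k,\qquad\alpha(\tau)\equiv\operatorname{ht}\alpha\pmod{k+1}\qquad(\alpha\in\Delta^+).$$
Indeed, the dominant conjugate $\tau'$ of $\tau$ is then a $k$-admissible coweight with $\operatorname{cd}\mathfrak i(\tau')=b_k$.

Start from the point at which each root equals its height. In types $A$, $B$, $C$, $D$ its standard coordinates are, respectively,
$$(n,\dots,0),\qquad(n,\dots,1),\qquad(n-\tfrac12,\dots,\tfrac12),\qquad(n-1,\dots,0).$$
In type $C$ with $k$ even, first add $(k+1)/2$ to each coordinate. Then reduce the coordinates modulo $k+1$, into $[0,k]$ in type $A$ and into $[-k/2,k/2]$ otherwise. The result is the required $\tau$.

### Types $B_n$ and $D_n$ with $k=2l-1\ge3$

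The positive roots are the $x_i\pm x_j$ with $i<j$ and, if $\varepsilon=1$, the $x_i$. The vertices of alcoves lie in $\frac12\mathbb Z^n$. Let $\mathcal X$ be the set of weakly decreasing vectors with coordinates in $\{0,\frac12,1,\dots,l\}$, at most one of which equals $l$. These vectors are $k$-admissible.

Let $\mathfrak i$ be extremal, and write $\mathfrak i=\mathfrak i(p)$ as in Proposition 2.4. Applying a diagram automorphism in type $D$, we may assume $p_n\ge0$. We have $p_1+p_2<2l$. If $p_1>l$, then $p_2\le l-1$, and replacing $p_1$ by $l$ does not change the ideal. Thus $\mathfrak i=\mathfrak i(x)$, where $x$ minimizes $N(x)=\operatorname{cd}\mathfrak i(x)$ on $\mathcal X$.

Let $a_j$ be the number of coordinates of $x$ equal to $j/2$. Counting the positive roots with $\alpha(x)<1$, we find
$$N(x)=\sum_j\binom{a_j}2+\sum_ja_ja_{j+1}+\binom{a_0}2+a_0a_1+\varepsilon(a_0+a_1).$$
We now move coordinates, as in Zykov's proof of Turán's theorem.

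*Step 1: every minimizer has $a_0a_1=0$.* Fix $a_0+a_1$ and the $a_j$ with $j\ge2$. Up to a constant, $N=a_1a_2-\binom{a_1}2$. This is strictly concave in $a_1$, so its minimum is attained only at an end of the range.

*Step 2: if $\varepsilon=1$, every minimizer has $a_1a_2=0$.* Suppose $a_1a_2>0$, so that $a_0=0$. Changing a coordinate from $1$ to $\frac12$ adds $1-a_3$ to $N$, and changing one from $\frac12$ to $1$ adds $a_3-1$. Hence $a_3=1$.

Changing a coordinate from $\frac32$ to $1$ adds $a_1-a_4$, and changing one from $1$ to $\frac32$ adds $a_4-a_1$. Both moves stay in $\mathcal X$, since $l\ge2$. So $a_1=a_4$, and the first move gives a minimizer with $a_1a_2>0$ and $a_3=0$. We have just shown this to be impossible.

*Step 3: rounding.* If $a_1=0$, put $x_i'=\lfloor x_i\rfloor$. If $a_1>0$, then $a_0=\varepsilon a_2=0$, and we put $x'_i=\lceil x_i\rceil-\frac12$. In both cases $x'\in\mathcal X$, and $\alpha(x)\ge1$ implies $\alpha(x')\ge1$. Hence $\mathfrak i=\mathfrak i(x')$.

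We may therefore assume that $x$ is of the *first kind*, with all coordinates in $\mathbb Z$, or of the *second kind*, with all coordinates in $\frac12+\mathbb Z$.

*Step 4: the minimum for each kind.* Insert the coordinates one at a time, and call the resulting increase of $N$ the cost. For the first kind the successive costs are:

- $0,1,2,\dots$ for each of the values $1,\dots,l-1$;
- $\varepsilon,2+\varepsilon,4+\varepsilon,\dots$ for the value $0$;
- a single cost $0$ for the value $l$.

For the second kind they are $\varepsilon,1+\varepsilon,2+\varepsilon,\dots$ for the value $\frac12$, and $0,1,2,\dots$ for each of the other $l-1$ values.

Each list is increasing, so the minimum of $N$ is the sum of the $n$ smallest costs. This sum equals $\sum_{t\ge1}(n-\kappa_t)_+$, where $\kappa_t$ is the number of costs less than $t$. For the two kinds,
$$\kappa_t=lt+1-\Big\lfloor\frac{t+\varepsilon}2\Big\rfloor\qquad\text{and}\qquad\kappa_t=lt-\varepsilon .$$
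The minima are thus $c'$ and $c''$, which proves (1). In type $D$ the vectors of both kinds are coweights, so (4) holds there.

*Step 5: comparison in type $B$.* Vectors of the first kind are coweights. If $n<l$, then $\mathfrak n$ is the only extremal ideal, so assume $n\ge l$. Write $[\,\cdot\,]$ for the indicator of a condition. Subtracting term by term gives
$$c'-c''=-1-[n\ge2l]+[n\ge5l-1]+[n\ge6l-1]+R .$$
Here $R\geq0$ collects the terms with $t\ge7$, and $R>0$ exactly when $n\ge7l-2$. Hence
$$c'<c''\ \text{ for }n\le6l-2,\qquad c'=c''\ \text{ for }6l-1\le n\le7l-3,\qquad c'>c''\ \text{ for }n\ge7l-2 .$$

For the second kind, $N=\binom{f_1+1}2+\sum_{j\ge2}\binom{f_j}2$. This is minimal exactly for the vectors described in (5). If $n\ge6l-1$, these vectors have $f_1\ge2$. Then $x_{n-1}+x_n$ is a root of $\mathfrak i(x)$ while $x_{n-1}$ and $x_n$ are not, so $\mathfrak i(x)$ is not a nilradical. Since $6l-1=3k+2$ and $7l-2=(7k+3)/2$, we obtain (4) and (5).

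### Exceptional types

For $k\ge\operatorname{ht}\theta$ we have $\mathfrak n\in\mathcal I_k$ and $b_k=0$. For smaller $k\geq 2$, an entry $k:S\ (c)$ below gives a set $S$ with $m(S)\le k$ and $\operatorname{cd}\mathfrak n_S=c$. We write $S$ as a string of indices. The number $c$ is the number of positive roots of the Levi factor.

*Type $G_2$* ($\theta=32$; exponents $1,5$).
2–4: 2 (1).

*Type $F_4$* ($\theta=2342$; exponents $1,5,7,11$).
**2: 1 (9)**; 3–4: 2 (4); 5–6: 24 (2); 7–10: 124 (1).

*Type $E_6$* ($\theta=122321$; exponents $1,4,5,7,8,11$).
**2: 3 (11)**; 3: 4 (7); 4: 14 (5); 5–6: 146 (3); 7: 1246 (2); 8–10: 12356 (1).

*Type $E_7$* ($\theta=2234321$; exponents $1,5,7,9,11,13,17$).
**2: 2 (21)**; 3: 5 (13); 4: 4 (10); 5: 47 (7); 6: 46 (6); 7: 147 (5); 8: 146 (4); 9–10: 1467 (3); 11–12: 12467 (2); 13–16: 123567 (1).

*Type $E_8$* ($\theta=23465432$; exponents $1,7,11,13,17,19,23,29$).
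**2: 1 (42)**; **3: 2 (28)**; **4: 3 (22)**; 5: 5 (16); 6: 4 (14); **7: 15 (12)**; 8: 48 (10); 9–10: 47 (8); 11–12: 147 (6); 13: 1478 (5); 14–16: 1468 (4); 17–18: 14678 (3); 19–22: 123578 (2); 23–28: 1235678 (1).

Outside the seven boldface entries we have $c=b_k$, and nothing more is needed.

In the boldface cases, every exotic ideal has $\operatorname{cd}>c$. For $k=2$ in types $F_4$, $E_7$ and $E_8$ this is Proposition 5.2. In the other four cases it follows from Proposition 5.1, because $b_2=9$ in type $E_6$, and $b_3=26$, $b_4=20$, $b_7=11$ in type $E_8$.

It remains to check that no nilradical in $\mathcal I_k$ has $\operatorname{cd}<c$. For $k=2$, the maximal sets $S$ with $m(S)\le2$ give the following values of $\operatorname{cd}\mathfrak n_S$:

- $9,9$ in type $F_4$;
- $15,11,11,12$ in type $E_6$;
- $30,21,21,36$ in type $E_7$.

In type $E_8$ the singletons $\{1\},\dots,\{8\}$ give $42,28,22,14,16,23,37,63$. The only other nonempty set with $m(S)\le4$ is $\{1,8\}$, which gives $30$. This settles $k=2,3,4$.

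For $k=7$, Theorem 4.3 leaves only the value $11$ to exclude. Singletons give at least $14$. The only sets with more than two elements are $\{1,2,8\}$ and $\{1,7,8\}$, which give $15$ and $20$. Pairs cannot give $11$, since no simply laced root system of rank $6$ has $11$ positive roots.

This completes the proof of Theorem 6.1. ∎

Malcev's method of leading roots carries the result over to finite groups.

**Corollary 6.2.** *Let $F$ be a finite field of characteristic at least $5$. Let $U$ be the group generated by the positive root subgroups of a Chevalley group of type $\Delta$ over $F$. The largest order of a subgroup of $U$ of class at most $k$ is $|F|^{M_k}$.*

*Proof.* Let $x$ be $k$-admissible. By Chevalley's commutator formula, the root subgroups with $\alpha(x)\ge1$ generate a group of order $|F|^{\dim\mathfrak i(x)}$ and class at most $k$. This gives the lower bound.

For the upper bound, order $\Delta^+$ by the values at a generic dominant point. Write each $u\ne1$ as an ordered product of root elements, and call the least root that occurs its leading root. Suppose $u,v$ have leading roots $\alpha,\beta$ and $\alpha+\beta\in\Delta$. The structure constants are invertible in $F$, so $[u,v]$ has leading root $\alpha+\beta$.

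Hence, if $A\le U$ has class at most $k$ and $R$ is its set of leading roots, then $\bigoplus_{\alpha\in R}\mathfrak g_\alpha$ is a subalgebra of class at most $k$. Thus $|A|\le|F|^{|R|}\le|F|^{M_k}$. ∎

**Remark 6.3.** Let $(\mathfrak g,k)$ be $(B_2,2)$ or $(G_2,4)$, and put $X=X_{\alpha_1}+X_{\alpha_2}$. The subalgebra $\mathfrak a=\mathbb CX+[\mathfrak n,\mathfrak n]$ has dimension $|\Delta^+|-1=M_k$. For $j\ge2$, the $j$-th term of its descending central series involves only roots of height greater than $j$, so $\mathfrak a$ has class at most $k$. It contains a regular nilpotent element, so it is not conjugate to an ideal of $\mathfrak b$. Thus Theorem 6.1 (4) does not extend to arbitrary subalgebras. We leave open whether such examples occur for $k\ge2$ in rank at least $3$.
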